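\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\As}{\mathcal A}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Qs}{\mathcal Q}
\newcommand{\Os}{\mathcal O}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\IHX}{\mathrm{IHX}}
\newcommand{\STU}{\mathrm{STU}}
\newcommand{\oneT}{\mathrm{1T}}
\newcommand{\fourT}{\mathrm{4T}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\title{The Goussarov--Habiro Lie ring of string links at a prime}
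\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dular presented the rational Goussarov--Habiro Lie algebra of string links by trees modulo $\oneT$, $\AS$, $\IHX$ and $\STU^2$. We add one relation, $[T,T]=0$, and prove that the integral algebra of Feynman diagrams is the enveloping algebra of the resulting Lie ring. This Lie ring presents the Goussarov--Habiro Lie ring at a prime $p$ in all degrees $n\le p+2$, and we bound the exponent of the kernel in every degree. A computation of Stanford implies that the range is optimal for $p=2$. We also prove the Goussarov--Habiro conjecture for invariants of degree at most $10$, where it was known up to degree $4$. It holds at $p$ in degrees below $5p$, and for Brunnian string links on $m$ strands up to degree $2m$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
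Let $L(m)$ be the monoid of string links on $m$ strands, and let $L_n(m)$ consist of those that are $C_n$-equivalent to the trivial one. The finitely generated abelian groups $\Ls_nL(m)=L_n(m)/C_{n+1}$ form the \emph{Goussarov--Habiro Lie ring} \cite{Hab}. Let $V_n\subset\Z L(m)$ be the Vassiliev filtration and put $\As_nL(m)=V_n/V_{n+1}$. There is a comparison map
\[
\chi_n\colon\Ls_nL(m)\to\As_nL(m),\qquad \gamma\mapsto\gamma-1 .
\]
The \emph{Goussarov--Habiro conjecture} predicts that finite type invariants of degree $\le n$, with values in arbitrary abelian groups, determine a string link up to $C_{n+1}$-equivalence. Equivalently, $\chi_1,\dots,\chi_n$ are injective.

Write $\As(m)$ for the ring of chord diagrams on $m$ strands modulo $\fourT$, and $\As^{\FI}(m)$ for its quotient by $\oneT$. Sending a chord diagram to a singular string link gives a surjection $R^v_n\colon\As_n^{\FI}(m)\to\As_nL(m)$. Clasper surgery gives a surjection $R_n$ from the free abelian group on degree $n$ trees to $\Ls_nL(m)$.

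Dular \cite{Dul} proved that, over $\Q$, the kernel of $R_n$ is generated by $\oneT$, $\AS$, $\IHX$ and Conant's relation $\STU^2$ \cite{Con}, and that the quotient is $\Prim(\As^{\FI}(m)_\Q)_n$. He left the integral and $p$-local cases open. For knots, the $p$-local statement holds when $n\le p+1$ by work of Boavida de Brito--Horel \cite{BH} and Kosanovi\'c \cite{Kos} on embedding calculus. In the negative direction, Stanford \cite{St04} found by computer that $R^v_5$ kills an element of order $2$ in $\As_5^{\FI}(2)$, which had been discovered by Dogolazky and Kneissler.

The conjecture is a theorem of Goussarov and Habiro for knots. For string links, Massuyeau \cite{Mas} related it to the dimension subgroup problem and proved it over $\Q$. Meilhan and Yasuhara \cite{MY} proved it over $\Z$ for $n\le4$.

\subsection{Results and strategy}
\subsubsection{Main result}
Let $\Qs(m)$ be the free abelian group on tree diagrams modulo $\AS$, $\IHX$ and $\STU^2$. For trees $T,T'$, slide legs to pass from the stacked forest $T'T$ to $TT'$. Let $[T,T']$ be the sum of the trees that $\STU$ attaches to the slides. When $T=T'$ the two copies are kept distinct, and the sum need not vanish. Put
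\[
\Ls(m)=\Qs(m)/\langle [T,T]\rangle,\qquad \Ls^{\FI}(m)=\Ls(m)/\langle\oneT\rangle .
\]

\begin{theoremIntro}[Presentation at a prime]\label{A}
Clasper surgery induces surjections $R_n\colon\Ls_n^{\FI}(m)\to\Ls_nL(m)$ with the following properties.
\begin{enumerate}
\item[(i)] If $p$ is a prime and $n\le p+2$, then
\[
\Prim(\As^{\FI}(m))_n\otimes\Z_{(p)}=\Ls^{\FI}_n(m)\otimes\Z_{(p)}\xrightarrow{\ \cong\ }\Ls_nL(m)\otimes\Z_{(p)} .
\]
In particular this holds over $\Z$ for $n\le4$.
\item[(ii)] For $n\ge5$ and every $m$, the kernel of $R_n$ is annihilated by
\[
e_n=2\prod_{p\text{ prime}}p^{\lfloor p(n-4)/(p-1)^2\rfloor}.
\]
\item[(iii)] For $m\ge2$, the kernel of $R_5$ contains an element of order $2$. Hence $p+2$ cannot be replaced by $p+3$ in \textup{(i)}.
\end{enumerate}
\end{theoremIntro}

The prime factors of $e_n$ are the primes $p\le n-3$, and $2[T,T]=0$ in $\Qs(m)$. So for $n\ge5$ the presentation of \cite{Dul} holds unchanged over $\Z[1/(n-3)!]$. For knots, (i) extends the known range of the presentation by one degree. Part (iii), and nothing else in this paper, relies on Stanford's computer calculation.

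\subsubsection{Strategy and side results}
The diagrammatic half of the problem can be solved completely.

\begin{theoremIntro}[Integral enveloping algebra]\label{B}
The groups $\Ls(m)$ and $\Ls^{\FI}(m)$ are Lie rings, and the natural maps
\[
U(\Ls(m))\to\As(m),\qquad U(\Ls^{\FI}(m))\to\As^{\FI}(m)
\]
are isomorphisms. In particular $\Ls^{\FI}(m)$ is a direct summand of $\As^{\FI}(m)$. For $m\ge3$, the relation $[T,T]=0$ is independent of the other relations in every even degree.
\end{theoremIntro}

We use Dular's graphs of labelled forests, but replace his averaging over permutations by a map to the enveloping algebra. After forgetting the order of the legs, $[T,T]=0$ becomes the framing relation of Conant, Schneiderman and Teichner \cite{CST}.

The topological half is the following statement.

\begin{theoremIntro}[Integrating weight systems]\label{C}
The kernel of $R^v_n\colon\As_n^{\FI}(m)\to\As_nL(m)$ vanishes for $n\le4$ and is annihilated by $e_n$ for $n\ge5$.
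\end{theoremIntro}

We rescale an associator of Alekseev, Podkopaeva and \v Severa \cite{APS} to obtain a Kontsevich integral without denominators, whose target retains its torsion. By itself this only reaches $n\le p-2$. We gain four degrees by computing the obstructions of Hutchings \cite{Hut,BS} for string links with at most three double points.

\begin{theoremIntro}[The Goussarov--Habiro conjecture in a range]\label{D}\leavevmode
\begin{enumerate}
\item[(i)] For $n\le10$, string links sharing all finite type invariants of degree $\le n$ are $C_{n+1}$-equivalent.
\item[(ii)] The map $\chi_n\otimes\Z_{(p)}$ is injective for $n<5p$.
\item[(iii)] For Brunnian string links on $m$ strands, the conclusion of \textup{(i)} holds for $n\le 2m$.
\end{enumerate}
\end{theoremIntro}

The Lazard correspondence alone would give the range $n<p$ in (ii). We improve on it by first splitting off the layers of the filtration that have no torsion.

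\subsection{Further directions}
We do not prove the Goussarov--Habiro conjecture in all degrees. Proposition \ref{group} shows that a counterexample in degree $n$ requires torsion in $\Ls_kL(m)$ for some $k<n/2$. We also do not determine the $2$-primary kernel of $R_n$ for $n\ge5$, nor decide whether $R_n\otimes\Z[1/2]$ is injective for every $n$.

\subsection{Notations}
Coefficients are integral unless stated otherwise. Legs on a strand are written like the letters of a word, so $\STU$ reads $xy-yx=[x,y]$. The isolated chord on strand $i$ is $\Theta_i$. The size of a forest is its number of trees.

\section{The Lie ring of Feynman trees}
This section proves Theorem \ref{B}. A single extension lemma provides the bracket, the Jacobi identity and the inverse of $U(\Ls(m))\to\As(m)$.

\subsection{Graphs of ordered forests}
Let $G$ be a connected diagram with exactly one cycle, and let $v$ be a leg whose node lies on the cycle. Expanding $v=[x,y]$ by $\STU$ gives a difference of two trees, denoted $G_v$. The $\STU^2$ relations are the elements $G_v-G_w$. A \emph{relator} is an $\AS$, $\IHX$ or $\STU^2$ combination of trees. A relator can be placed among other trees, in the same way in each of its terms.

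An \emph{ordered forest} is a forest with a total order on its trees. The ordered forests made of $T_1,\dots,T_k$ are the vertices of a connected graph. Its edges are the \emph{slides}, which exchange two adjacent legs of distinct trees. To an edge $F\to F'$ we attach the forest $\overrightarrow{FF'}$ of size $k-1$ that $\STU$ equates with $F'-F$. The merged tree takes the place of the earlier of its two constituents.

By \cite[\S2.3]{Dul}, the integral cycles of this graph are generated by squares and hexagons. A square comes from two slides on disjoint pairs of legs. A hexagon comes from three consecutive legs of three distinct trees.

Let $M$ be an abelian group. A \emph{system of length $k$} consists of $M$-valued functions $f_j$ on ordered forests of size $j$, for $1\le j\le k$, such that:
\begin{enumerate}
\item[(a)] $f_j(F')-f_j(F)=f_{j-1}(\overrightarrow{FF'})$ for every slide;
\item[(b)] $f_j$ vanishes on every relator placed among $j-1$ other trees.
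\end{enumerate}

\begin{lemma}[Extension]\label{ext}
Let $f_1,\dots,f_k$ be a system. Let $h(T_1,\dots,T_{k+1})\in M$ vanish on relators in each variable. Then the system has a unique extension with $f_{k+1}(T_1\cdots T_{k+1})=h(T_1,\dots,T_{k+1})$, where the trees are stacked in their given order.
\end{lemma}

\begin{proof}
The function $f_k(\overrightarrow{FF'})$ on edges is antisymmetric by $\AS$. To define $f_{k+1}$ by (a), we check that it sums to zero around squares and hexagons.

If both slides of a square involve the same two trees, the four edges form an $\STU^2$ relator, and (b) applies. For any other square, group the edges into opposite pairs. By (a), the two pairs contribute, with opposite signs, the value of $f_{k-1}$ on the forest in which both mergers have been made. A hexagon on legs $x,y,z$ contributes
\[
\sum_{\rm cyclic}f_k([x,y]z-z[x,y])=\sum_{\rm cyclic}f_{k-1}([[x,y],z])=0 .
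\]

Property (b) holds for $f_{k+1}$ in stacked position, by the hypothesis on $h$. It remains to see that it survives slides. A slide changes the value by $f_k$ of a relator of the same kind, except when a leg $z$ of another tree passes a distinguished leg of a relator $G_v-G_w$. Say it passes $v=[x,y]$.

Let $G'$, $G''$, $G'''$ be obtained from $G$ by replacing $v$ with $[z,[x,y]]$, $[[z,x],y]$, $[x,[z,y]]$, respectively. Passing $z$ across $v$ in $G_w$ produces $G'_w$. Passing it across both $x$ and $y$ in $G_v$ produces
\[
[z,x]y+x[z,y]-[z,y]x-y[z,x]=G''_v+G'''_v .
\]
Under $f_k$, the last expression equals $G''_w+G'''_w$ by $\STU^2$, and this equals $G'_w$ by $\IHX$. So the value is unchanged.
\end{proof}

\subsection{The enveloping algebra}
\begin{proof}[Proof of Theorem \ref{B}]
\textbf{The bracket.} Take $M=\Qs(m)$ and let $g_1$ be the projection. Extend twice with $h=0$ to obtain $g_2$ and $g_3$. For either ordering of the two trees,
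\[
[T,T']=g_2(TT')-g_2(T'T).
\]
Thus the bracket is independent of the path and antisymmetric. By (b) it descends to $\Qs(m)$. For three labelled trees, (a) gives
\[
[[T_a,T_b],T_c]=g_3(T_aT_bT_c-T_bT_aT_c-T_cT_aT_b+T_cT_bT_a).
\]
The cyclic sum of the right-hand sides is zero, which is the Jacobi identity.

Antisymmetry shows that $x\mapsto[x,x]$ is additive and that $2[x,x]=0$. The Jacobi identity shows that $[x,x]$ is central. Hence $\Ls(m)$ is a Lie ring.

\textbf{The inverse map.} Take $M=U(\Ls(m))$, and extend repeatedly with $h(T_1,\dots,T_k)=T_1\cdots T_k$. This gives functions $\Psi_k$. We show by induction on $k$ that $\Psi_k$ does not depend on the ordering.

Compare two orderings that differ by exchanging $i$ and $i+1$. By induction and (a), the two functions differ by a constant on the graph. On the stacked forest $T_1\cdots T_{i+1}T_i\cdots T_k$ their values are
\[
T_1\cdots T_k-T_1\cdots[T_i,T_{i+1}]\cdots T_k\qquad\text{and}\qquad T_1\cdots T_{i+1}T_i\cdots T_k ,
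\]
which agree. So the $\Psi_k$ define a function on forests satisfying $\STU$, and hence a map $\Psi\colon\As(m)\to U(\Ls(m))$.

The natural map $\Qs(m)\to\As(m)$ sends brackets to commutators, so it induces $U(\Ls(m))\to\As(m)$. This map is onto, since a forest equals a product of trees modulo smaller forests. It has $\Psi$ as a left inverse, so it is an isomorphism.

The Poincar\'e--Birkhoff--Witt theorem holds for all Lie rings \cite{Car}. Decompose $\Ls(m)$ into homogeneous cyclic summands. Ordered monomials in their generators then give an isomorphism of coalgebras $\Sym\Ls(m)\cong\As(m)$. In particular $\Ls(m)$ is a direct summand.

\textbf{Framing.} An isolated chord slides past any leg in $\As(m)$. So the $\Theta_i$ are central and generate the ideal of $\oneT$ relations. They have degree $1$, whence $\Ls(m)=\Ls^{\FI}(m)\oplus\bigoplus_i\Z\Theta_i$ as Lie rings. This gives the unframed statement, and also
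\begin{equation}\label{poly}
\As(m)\cong\As^{\FI}(m)[\Theta_1,\dots,\Theta_m].
\end{equation}

\textbf{Independence.} Forget the order of the legs along the strands, which kills $\STU^2$. Then keep only the trees with exactly one leg on strand $1$. Rooted at that leg, they span the free quasi-Lie ring on the remaining labels, that is, rooted trees modulo $\AS$ and $\IHX$.

Let $T$ be the degree $k$ tree with root on strand $1$ given by $J=[2,[2,\dots[2,3]\dots]]$. Then $[T,T]$ maps to $\pm[J,J]$. By \cite{Lev}, $J\mapsto[J,J]$ embeds the mod $2$ free Lie algebra in the free quasi-Lie ring. Hence $[T,T]\neq0$ in $\Qs_{2k}(m)$.
\end{proof}

\begin{corollary}\label{prim}
The group $\Prim(\As^{\FI}(m))$ is the direct sum of $\Ls^{\FI}(m)$ and of the groups of order $p$ generated by $(d/p)x^{p^e}$. Here $x$ runs over the cyclic generators of $\Ls^{\FI}(m)$ of finite order $d$, the prime $p$ divides $d$, and $e\ge1$.
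\end{corollary}

\begin{proof}
Work in the coalgebra $\Sym\Ls^{\FI}(m)$, which is multigraded by exponents. No nonzero multiple of a monomial in two or more distinct generators is primitive: consider the term of the coproduct that splits off the full power of one generator. If $x$ has order $d$, then $cx^k$ is primitive exactly when $d$ divides $c\binom kj$ for all $0<j<k$. For $k>1$, the greatest common divisor of these binomial coefficients is $p$ if $k=p^e$, and is $1$ otherwise.
\end{proof}

\section{The Goussarov--Habiro Lie ring at a prime}
We first study the relations among singular string links with few double points. We then construct the rescaled Kontsevich integral, and combine the two to prove Theorem \ref{C}.

\subsection{Singular string links}
Let $S_j$ be the free abelian group on string links with $j$ double points, modulo \emph{differentiability}. This relation says that the difference of the two resolutions of a double point, in a link with $j+1$ double points, does not depend on the double point chosen. Resolution defines $\partial\colon S_{j+1}\to S_j$, and $V_j=\partial^jS_j$.

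Let $D_j$ be the free abelian group on chord diagrams of degree $j$. The \emph{symbol} map $S_j\to D_j$ is onto and has kernel $\partial S_{j+1}$. By Stanford's theorem, the group
\[
N_j=\ker(\partial\colon S_j\to S_{j-1})
\]
is generated by the topological $\fourT$ and $\oneT$ elements. See \cite{St96} and \cite[Theorem 1.10]{BS}; the general position proof is the same for string links, cf.\ \cite[\S3]{St04}. We now parametrise these elements.

Order the points of the strands, one strand after another. A \emph{triple diagram} of degree $j$ consists of three marked points $a<b<c$ and $j-2$ further chords. It determines three elements of $D_j$,
\[
Y_a=[t_{ab},t_{ac}],\qquad Y_b=[t_{bc},t_{ba}],\qquad Y_c=[t_{ca},t_{cb}],
\]
where $t_{xy}$ is a chord with ends near $x$ and $y$. Let $E_j$ be the direct sum, over all triple diagrams, of the groups of formal combinations $f_aY_a+f_bY_b+f_cY_c$ with $f_a+f_b+f_c=0$. Evaluation gives $d\colon E_j\to D_j$, with cokernel $\As_j(m)$. The elements
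\[
\sigma_a=Y_c-Y_b,\qquad\sigma_b=Y_a-Y_c,\qquad\sigma_c=Y_b-Y_a
\]
are the usual relations: $d\sigma_z=[t_{xz}+t_{yz},t_{xy}]$ for $\{x,y,z\}=\{a,b,c\}$.

Realise a triple diagram by a link with a transverse triple point, and displace the three branches in the six possible ways. This lifts $d$ to $\rho\colon E_j\to N_j$. Similarly, a chord diagram $D$ with a marked isolated chord gives $\kappa(D)\in N_j$, in which the marked chord is a small singular kink. The images of $\rho$ and $\kappa$ generate $N_j$.

These maps involve no choices. A crossing change elsewhere alters them by an element of $\partial N_{j+1}=0$. The only other choice is the handedness of the triple point. In braid position, with ordinary generators $\beta_i$ and singular generators $\tau_i$, we have
\begin{equation}\label{t4t}
\rho(\sigma_z)=\pm(s\tau_1-\tau_2s),\qquad s=\tau_1\beta_2+\beta_1^{-1}\tau_2\quad\text{or}\quad s=\beta_1\tau_2+\tau_1\beta_2^{-1},
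\end{equation}
according to the handedness. The two values of $s$ agree by differentiability.

\begin{lemma}[Sweeping]\label{sweep}
Suppose that one branch of a double point $q$ carries a small singular long knot $Q$ next to $q$. Call the other branch $z$. Then, in $S_j$,
\[
(q\text{ before }Q)-(q\text{ after }Q)=\sum\rho(\sigma_z),
\]
with one term for each double point of $Q$. The triple consists of that double point and $z$.
\end{lemma}

\begin{proof}
Cut $Q$ into elementary slices. At a level between two slices, push $z$ from the front of $Q$ to the back, and form the signed sum of the singular links that occur. By differentiability, the sum does not depend on the order in which $z$ crosses the strands at that level. It is therefore unchanged when the level passes a crossing, a maximum or a minimum. It changes by $\rho(\sigma_z)$ at a double point. The two extreme levels give the two terms on the left.
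\end{proof}

\subsection{Relations among relations}
Put $K_j=N_j\cap\partial S_{j+1}$, the subgroup of $N_j$ with zero symbol. Hutchings \cite{Hut} proved that for singular \emph{braids} every invariant satisfying differentiability and topological $\fourT$ is an iterated derivative of a braid invariant, with values in any abelian group. Equivalently, the analogue of $K_j$ vanishes for braids.

\begin{proposition}\label{K}
For every $m$ we have $K_1=K_2=0$ and $2K_3=0$. Moreover, $K_3$ is generated by the images of the group $K_3$ for long knots, inserted in the individual strands.
\end{proposition}

\begin{proof}
Write $\Syz_j=\ker(d\colon E_j\to D_j)$.

\textbf{Step 1: $K_j=\rho(\Syz_j)$.} Let $y\in K_j$. By Lemma \ref{sweep} with $Q$ a kink, a marked isolated chord can be moved to the start of its strand modulo $\rho(E_j)$. Thus $y=\rho(e)+\sum_i\kappa(\Theta_iF_i)$ with $F_i\in D_{j-1}$, and $\sum_i\Theta_iF_i=0$ in $\As(m)$. By \eqref{poly},
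\[
F_i\equiv\sum_{l\ne i}\Theta_lF_{il}\pmod{dE_{j-1}},\qquad F_{il}=-F_{li}.
\]
Now $\kappa(\Theta_i\,de')=\rho(\Theta_ie')$. Also $\kappa(\Theta_i\Theta_lF)$ is represented by a link with two kinks, whichever of the two chords is marked. Hence $y\in\rho(E_j)$, and so $y\in\rho(\Syz_j)$. Since $E_1=0$, this gives $K_1=0$.

\textbf{Step 2: ranks.} There are $\nu_k=\binom{m+k-1}{k}$ ways of placing $k$ points on the strands. So $E_2,D_2,E_3,D_3$ have ranks $2\nu_3$, $3\nu_4$, $20\nu_5$, $15\nu_6$.

Rationally, $\As(m)$ is the symmetric algebra on connected uni-trivalent graphs with legs coloured by $1,\dots,m$, modulo $\AS$ and $\IHX$ \cite{BN}. In degree $1$ these are chords. In degree $2$ they are tripods and two-legged wheels. In degree $3$ they are four-legged trees, three-legged wheels and two-legged graphs with two loops. The dimensions are
\[
\nu_2,\qquad \ell_2=\tbinom m3+\nu_2,\qquad \ell_3=\tfrac{m^2(m^2-1)}{12}+\tbinom m3+\nu_2 .
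\]
Consequently
\begin{align*}
\rk\Syz_2&=2\nu_3-3\nu_4+\tbinom{\nu_2+1}2+\ell_2=m,\\
\rk\Syz_3&=20\nu_5-15\nu_6+\tbinom{\nu_2+2}3+\nu_2\ell_2+\ell_3=6\nu_4+m\nu_2+m .
\end{align*}

\textbf{Step 3: degree $2$.} Let $\eta_i=\sigma_a+\sigma_c$, with all three points on strand $i$. Sweeping one kink through both branches of another returns the original singular link, so $\rho(\eta_i)=0$. The $\eta_i$ are primitive vectors in distinct summands of $E_2$. By Step 2 they form a basis of $\Syz_2$. Hence $K_2=0$.

\textbf{Step 4: syzygies supported at four points.} For a finite pointed set $X$, let $\Lambda(X)$ be generated by symbols $\omega_{ab}=-\omega_{ba}$ for $a,b\in X$. We set $\omega_{ab}=0$ if $a=b$ or if one index is the base point. Let $P(X)\subset\Sym^2\Lambda(X)$ be spanned by the squares $\omega_{ab}^2$ and the Arnold relations $\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}$. Define functors $\Sigma$ and $\Omega$ by the exact sequence
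\begin{equation}\label{arnold}
0\to\Sigma\to P\otimes\Lambda\to\Sym^3\Lambda\to\Omega\to0 .
\end{equation}
Thus $\Omega$ is the cubic part of the Arnold ring. It is free abelian and spanned by forests with three edges.

Evaluate these functors on the wedge of $m$ simplicial circles, each with its own simplicial direction, and take normalised total complexes. For $\Omega$ this gives Vassiliev's complex \cite{Vas,Tur}
\[
\Gamma_6\xrightarrow{\delta}\Gamma_5\xrightarrow{\delta}\Gamma_4 .
\]
Here $\Gamma_k$ is spanned by forests with three edges on $k$ points of the strands, with no isolated point. The map $\delta$ is the alternating sum of the contractions of consecutive points on a strand. The group $\Gamma_4$ has rank $6\nu_4$.

The transpose of $\Gamma_6\to\Gamma_5$ is $d\colon E_3\to D_3$, up to signs of generators. A forest whose two adjacent edges meet at $x$ reads off $\pm$ the coefficient of $Y_x$, and the Arnold relation corresponds to $f_a+f_b+f_c=0$.

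We claim that $\Gamma_5\to\Gamma_4$ is onto. The functors $\Lambda$ and $P$ vanish on sets with fewer than two non-base points, so their homology starts in degree at least $2$. By the Eilenberg--Zilber and K\"unneth theorems, that of $P\otimes\Lambda$ starts in degree at least $4$. By \cite[Satz 12.1]{DP}, that of $\Sym^3\Lambda$ starts in degree at least $6$. The functor $\Sigma$ vanishes on sets with at most two non-base points, so its homology starts in degree at least $3$. Now \eqref{arnold} gives $H_4(\Gamma)=0$, which is the claim.

It follows that $W=\delta^*(\Gamma_4^*)\subset\Syz_3$ is a direct summand of $E_3$, of rank $6\nu_4$. When the four points lie on four different strands, the corresponding elements of $W$ involve only horizontal diagrams. By Hutchings' theorem, $\rho$ kills them. All other generators of $W$ come from these, by inserting the four strands as short intervals in the $m$ strands. Thus $\rho(W)=0$.

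\textbf{Step 5: the remaining syzygies.} Let $\phi\colon E_3\to E_2\otimes D_1$ forget the position of the chord relative to the triple. Then $(d\otimes1)\phi$ is a component of the coproduct composed with $d$, so $\phi(\Syz_3)\subset\Syz_2\otimes D_1$. Since $\Syz_2$ contains no triple on three distinct strands, the description of $W$ by insertion gives $\phi(W)=0$. For a chord $t$, the stacked product $\eta_it$ satisfies
\[
\rho(\eta_it)=0,\qquad \phi(\eta_it)=\eta_i\otimes t .
\]

Now put five points $1,\dots,5$ on strand $i$. A superscript $uv$ indicates that the chord is $uv$ and that the other three points form the triple. Let $X$ be a singular long knot with two crossing chords. We can exchange $X$ with a kink either by sweeping the kink through $X$ or by sweeping $X$ through the kink. Lemma \ref{sweep} gives
\[
X\Theta-\Theta X=\rho(\sigma_c^{35}+\sigma_c^{14}+\sigma_a^{25}+\sigma_a^{13})
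=-\rho(\sigma_a^{35}+\sigma_a^{24}+\sigma_c^{24}+\sigma_c^{13}).
\]
So $\rho$ kills the sum of these eight terms, which is
\[
\xi_i=(Y_c-Y_a)^{13}+(Y_c-Y_a)^{24}+(Y_c-Y_a)^{35}+(Y_b-Y_a)^{14}+(Y_c-Y_b)^{25}\in\Syz_3 .
\]

Put $w=\omega_{13}\omega_{14}\omega_{24}$. The Arnold relations give
\begin{align*}
\delta(\omega_{13}\omega_{24}\omega_{25})&=\omega_{12}\omega_{13}\omega_{14}-\omega_{12}\omega_{23}\omega_{24}+\omega_{13}\omega_{23}\omega_{24}=-w,\\
\delta(\omega_{14}\omega_{25}\omega_{35})&=w+\omega_{13}\omega_{24}\omega_{34}-\omega_{14}\omega_{24}\omega_{34}=2w .
\end{align*}
Hence $\alpha_i=2\omega_{13}\omega_{24}\omega_{25}+\omega_{14}\omega_{25}\omega_{35}$ is a cycle, and so a functional on $E_3$ that vanishes on $W$.\footnote{This is the order $3$ class underlying the Teiblum--Turchin cocycle.} Its two monomials read the coefficients of $Y_a^{13}$ and $Y_c^{14}$. Therefore $\alpha_i(\xi_i)=\pm2$, while $\alpha_i$ vanishes on every $\eta_lt$ and on $\xi_l$ for $l\neq i$.

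Consider
\[
(\phi,\alpha)\colon\Syz_3/W\longrightarrow(\Syz_2\otimes D_1)\oplus\Z^m .
\]
By Steps 2 and 4, both sides are free of rank $m\nu_2+m$. The $\eta_it$ and $\xi_i$ map onto $(\Syz_2\otimes D_1)\oplus2\Z^m$. So the map is injective, and $2\Syz_3\subset\ker\rho$.

Finally, subtract from a syzygy its components supported on single strands. Each of these is a syzygy. The remainder has $\alpha=0$, so it lies in the span of $W$ and the $\eta_it$, and $\rho$ kills it.
\end{proof}

\subsection{A Kontsevich integral without denominators}
Fix a prime $p$ and put
\[
\Os=\Z_{(p)}[\pi]/(\pi^{(p-1)^2}-p),\qquad\lambda=\pi^p .
\]

\begin{proposition}\label{Z}
There are homomorphisms $Z^{(j)}\colon S_j\to\prod_n\As^{\FI}_n(m)\otimes\Os$ such that:
\begin{enumerate}
\item[(a)] $Z^{(j)}\circ\partial=\lambda Z^{(j+1)}$;
\item[(b)] the degree $j$ part of $Z^{(j)}$ is the symbol;
\item[(c)] $Z^{(j)}(N_j)=0$.
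\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{APS} there is a rational associator $\Phi$ whose coefficients in degree $k$ have $p$-adic valuation at least $-pk/(p-1)^2$. Thus $\Phi(\lambda x,\lambda y)$ has coefficients in $\Os$. Since $v_p(k!)\le(k-1)/(p-1)\le(k-1)v_p(\lambda/2)$, so do $e^{\pm\lambda t/2}$ and
\[
h(t)=(e^{\lambda t/2}-e^{-\lambda t/2})/\lambda=t+\cdots .
\]
The integral algebras of horizontal chord diagrams are free abelian groups \cite{Koh}. So the pentagon and hexagon equations hold in them over $\Os$, and we may cancel $\lambda$ there. We never cancel it in $\As^{\FI}(m)\otimes\Os$.

The usual construction \cite{KT} now turns unframed chord diagrams over $\Os$ into a ribbon category. It uses only these equations and inverses of series with constant term $1$, the latter to correct the coevaluation. The braiding is $\beta_{X,Y}=Pe^{\lambda t/2}$, where $P$ is the symmetry and $t$ is the sum of the chords from $X$ to $Y$. The twist of a single strand is trivial by $\oneT$. Put
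\[
\bar\beta_{X,Y}=\beta_{Y,X}^{-1},\qquad \tau_{X,Y}=P\,h(t).
\]
Then $\tau$ is natural in $X$ and $Y$ because $t$ is, and $\lambda\tau=\beta-\bar\beta$.

Evaluate a singular link by placing the coupon $\tau_{\uparrow,\uparrow}$ at each double point. The coupon commutes with the braiding, so the result is an invariant of singular links. It satisfies differentiability, (a) and (b).

Subtract the hexagon identities for $\beta$ and $\bar\beta$, and cancel $\lambda$ among horizontal diagrams. Suppressing associators, we get
\begin{equation}\label{der}
\tau_{X\otimes Y,Z}=(\tau_{X,Z}\otimes1)(1\otimes\beta_{Y,Z})+(\bar\beta_{X,Z}\otimes1)(1\otimes\tau_{Y,Z}).
\end{equation}
Naturality of $\tau_{X\otimes Y,Z}$ with respect to the morphism $\tau_{X,Y}$ now says that \eqref{t4t} evaluates to zero.

Next apply naturality to $\ev\colon X\otimes Y\to\mathbf 1$, with $X$ and $Y$ dual. Since $\tau_{\mathbf 1,Z}=0$, equation \eqref{der} gives
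\[
(1\otimes\ev)(\tau_{X,Z}\otimes1)=-(\ev\otimes1)(1\otimes\tau_{Z,Y}).
\]
So a quarter turn of the coupon replaces it by $-\tau$ on antiparallel strands. A singular kink therefore evaluates to an expression containing $\ev\circ\tau_{\uparrow,\downarrow}$ or $\ev\circ\tau_{\downarrow,\uparrow}$. These vanish by $\oneT$, because $h$ has no constant term. This proves (c).
\end{proof}

\subsection{The kernel of the realisation maps}
\begin{proof}[Proof of Theorem \ref{C}]
Let $x\in\ker R^v_n$ and lift it to $u\in S_n$. After subtracting an element of $\partial S_{n+1}$, we may assume that $\partial^nu=0$. Suppose $n\le3$. Since $K_1=K_2=0$, we get $u\in N_n$, so $x=0$.

Suppose $n\ge4$ and put $u'=\partial^{n-4}u\in S_4$. Proposition \ref{K} gives in turn $\partial^3u'=0$, $\partial^2u'=0$ and $\partial u'\in K_3$. Hence $2u'\in N_4$, and by Proposition \ref{Z},
\[
2\lambda^{n-4}Z^{(n)}(u)=Z^{(4)}(2u')=0 .
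\]
In degree $n$ this reads $2\pi^{p(n-4)}x=0$. The elements $\pi^r$ with $0\le r<(p-1)^2$ form a basis of $\Os$ over $\Z_{(p)}$. So $2p^{\lfloor p(n-4)/(p-1)^2\rfloor}x=0$ in $\As_n^{\FI}(m)\otimes\Z_{(p)}$. This holds for every $p$, whence $e_nx=0$.

For $n=4$ we remove the factor $2$. By Proposition \ref{K}, $\partial u=\sum_i\partial u_i$, where $u_i$ is a combination of singular long knots inserted in strand $i$, and $2u_i\in N_4$ already for long knots. Thus $x$ is a sum of images of $2$-torsion elements of $\As_4^{\FI}(1)$.

That group is free, as the following classical computation shows. It is unchanged when the strand is closed to a circle. It is then generated by seven diagrams, which we name after their intersection graphs. The $\fourT$ relations
\begin{gather*}
\text{paw}=\text{star}+\text{path},\qquad \text{complete}=\text{diamond}+\text{paw},\\
\text{two edges}=2\cdot\text{path}-\text{paw},\qquad \text{square}=\text{path}+\text{diamond}-\text{paw}
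\end{gather*}
leave three generators, and the rank is $3$. Hence $x=0$.
\end{proof}

We shall need one consequence of the classification in \cite[\S2]{MY}. It says that, for $k\le4$, string links with the same rational Kontsevich integral up to degree $k$ are $C_{k+1}$-equivalent. The degree $k$ part of the Kontsevich integral is additive on $L_k(m)$. Therefore
\begin{equation}\label{free}
\Ls_kL(m)\text{ is torsion-free for }k\le4 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}, parts \textup{(i)} and \textup{(ii)}]
The clasper calculations of \cite[\S3.1]{Dul} are integral, as remarked there. They show that $R$ is onto, that it satisfies $\oneT$, $\AS$, $\IHX$ and $\STU^2$, and that it sends the sum of trees along a path of slides from $T'T$ to $TT'$ to $[R(T),R(T')]$. So $R$ kills $[T,T]$.

Moreover, $\chi_nR_n$ is the restriction of $R_n^v$ to trees \cite[\S4]{Dul}. By Theorem \ref{B}, $\ker R_n$ embeds in $\ker R^v_n$, and Theorem \ref{C} applies. This proves (ii) and the isomorphism in (i), because $p(n-4)<(p-1)^2$ when $n\le p+2$.

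By \eqref{free}, $\Ls_k^{\FI}(m)$ is now torsion-free for $k\le4$. So the additional primitives of order $p$ in Corollary \ref{prim} have degree at least $5p$. This gives the equality in (i).
\end{proof}

\section{Application to the Goussarov--Habiro conjecture}

\subsection{Dimension subgroups}
An \emph{$N$-series} of a group $G$ is a chain $G=G_1\supset G_2\supset\cdots$ with $[G_k,G_l]\subset G_{k+l}$. Subgroups carry the induced series. Let $J_k(G)\subset\Z G$ be spanned by the products $(g_1-1)\cdots(g_r-1)$ with $g_i\in G_{k_i}$ and $\sum k_i\ge k$.

The next lemma adapts a standard argument for split extensions; compare \cite{San}.

\begin{lemma}\label{split}
Suppose that $G=K\rtimes H$ and that $G_k=K_kH_k$ for all $k$. If $g\in K$ and $g-1\in J_k(G)$, then $g-1\in J_k(K)$.
\end{lemma}

\begin{proof}
Let $G$ act on $\Z K$ by $(ah)\cdot b=a\,hbh^{-1}$. For $h\in H_k$ and $b\in K_l$ we have $hbh^{-1}-b\in J_{k+l}(K)$. Since $h$ acts by a ring automorphism, $h-1$ raises the filtration of $\Z K$ by $k$. So does $a-1$ for $a\in K_k$, and hence so does $ah-1$. Thus $J_k(G)\cdot1\subset J_k(K)$. Finally $(g-1)\cdot1=g-1$.
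\end{proof}

\begin{proposition}\label{group}
Let $G$ be finitely generated, with an $N$-series such that $G_{n+1}=1$. Suppose that $G_k/G_{k+1}$ has no $p$-torsion for $k<d$. Assume that $n<pd$, or that $p=2$ and $n=2d$. If $g\in G_n$ and $g-1\in J_{n+1}(G)$, then $g$ has finite order prime to $p$.
\end{proposition}

\begin{proof}
We may assume $d\le n$. Localise $G$ and its series at $p$; we must show that $g$ becomes trivial.

Refine $G_1\supset\dots\supset G_d$ to a finite chain with successive quotients $\Z_{(p)}$. Each extension in the chain splits: take the $\Z_{(p)}$-powers of a lift of a generator. Each step lies between two consecutive terms of the series, so Lemma \ref{split} applies to it. We conclude that $g-1\in J_{n+1}(H)$, where $H=G_d$. It now suffices to find an injective map from $H$ to an abelian group whose linear extension kills $J_{n+1}(H)$.

Suppose $n<pd$. Then $H$ has nilpotency class less than $p$, and we use the logarithm of the Lazard correspondence \cite{Laz}. Its value on $(g_1-1)\cdots(g_r-1)$ is the sum of the terms of the Campbell--Hausdorff series that involve every $\log g_i$. If $g_i\in H_{k_i}$, these terms lie in $\log H_{k_1+\dots+k_r}$. They vanish when $\sum k_i>n$.

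Suppose $p=2$ and $n=2d$. The commutator is then an alternating bilinear map on $A=H/H_{d+1}$, with values in the central subgroup $H_n$. Decompose $A$ into cyclic $\Z_{(2)}$-modules with generators $x_i$. Define a bilinear map by $b(x_i,x_j)=[x_i,x_j]$ for $i<j$, and $b(x_i,x_j)=1$ otherwise. Then $x*y=xy\,b(x,y)^{-1}$ is an abelian group law on $H$. Writing it additively, we have
\[
g_1\cdots g_r=\sum_ig_i+\sum_{i<j}b(g_i,g_j).
\]
So the identity map $H\to(H,*)$ kills all products of three or more factors $g_i-1$. It sends $(g_1-1)(g_2-1)$ to $b(g_1,g_2)$, which is trivial if either $g_i$ lies in $H_{d+1}$. Hence it kills $J_{2d+1}(H)$.
\end{proof}

\subsection{The conjecture in a range}
\begin{proof}[Proof of Theorem \ref{D}]
Let $G=L(m)/C_{n+1}$ and $G_k=L_k(m)/C_{n+1}$. This is a finitely generated group with an $N$-series \cite[Theorem 5.4]{Hab}. The image of $V_{n+1}$ in $\Z G$ lies in $J_{n+1}(G)$, by \cite[Proposition 6.10]{Hab}; see also \cite{Mas}. Thus every $g\in\ker\chi_n\subset G_n$ satisfies $g-1\in J_{n+1}(G)$.

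By \eqref{free}, Proposition \ref{group} applies with $d=5$ for every $p$. This gives (ii). If $n\le10$, its numerical hypothesis holds for all primes at once, so $g=1$. This gives (i).

For (iii), let $\epsilon_i$ delete strand $i$ and replace it by a straight strand passing over the others. These maps induce commuting idempotent endomorphisms of $G$ that preserve the series. The subgroup $B=\bigcap_i\ker\epsilon_i$ contains the classes of all Brunnian string links. Applying Lemma \ref{split} $m$ times shows that if $g\in B$ and $g-1\in J_{n+1}(G)$, then $g-1\in J_{n+1}(B)$.

The group $B_k/B_{k+1}$ embeds in the image of $\prod_i(1-\epsilon_i)$ on $\Ls_kL(m)$. This image is generated by the trees that meet every strand, so it vanishes for $k<m-1$. For $k=m-1$ these trees have exactly one leg on each strand. Modulo $\AS$ and $\IHX$ they form a free abelian group, and no other relation involves them. Since $R_{m-1}$ has finite kernel, their image is free.

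So Proposition \ref{group} applies to $B$ with $d=m$. For $n\le2m$ it shows that $\chi_n$ is injective on $B_n$. Statement (iii) follows by induction on $n$.
\end{proof}

\subsection{Optimality at the prime $2$}
\begin{proof}[Proof of Theorem \ref{A}\textup{(iii)}]
By \cite[\S3]{St04}, there is an element $x\in\As_5^{\FI}(2)$ of order $2$ with $R^v_5(x)=0$. We saw that $\Ls_k^{\FI}(2)$ is torsion-free for $k\le4$. By Theorem \ref{B} and the Poincar\'e--Birkhoff--Witt theorem, all torsion of $\As_5^{\FI}(2)$ therefore lies in $\Ls_5^{\FI}(2)$. Now $\chi_5R_5(x)=0$, and $\chi_5$ is injective by Theorem \ref{D}. Hence $R_5(x)=0$. Adding trivial strands is split injective on $\Ls^{\FI}$, so the same holds for all $m\ge2$.
\end{proof}

\end{document}
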